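\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\cS{{\cal S}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cD{{\cal D}}
\def\cB{{\cal B}}
\begin{document}

\title{Complete list of integrable $SU(N)$ spin-orbital chains with any number of mutually exchanging orbitals and their $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermitian nearest-neighbour chains with an $SU(N)$ spin and $M$ conserved orbital species are classified for all $N,M\geq2$, under the assumption that any two orbitals can exchange. Unless spins and orbitals decouple, a chain has a local integral of motion of length at least three only if its density belongs to an explicit family related to the Hecke algebra, or is one of two exceptional densities with $N=M=2$. In each case the $R$-matrix is given as a polynomial in the density. In particular, the known list of integrable Kugel-Khomskii-Inagaki chains is proved to be complete, and the remaining coupled chains with orbital exchange are proved to have no higher local integrals.
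\end{abstract}

\section{$R$-matrices and local integrals of motion}

A periodic chain with the Hamiltonian $\hat H=\sum_{n=1}^{\ell}H_{n,n+1}$ can be treated by the inverse scattering method when its density $H$ is generated by a solution of the Yang-Baxter equation
\begin{equation}
R_1(\la-\la')R_2(\la)R_1(\la')=R_2(\la')R_1(\la)R_2(\la-\la').\label{ybe}
\end{equation}
This means that $R(0)$ is a nonzero scalar and that $R'(0)$ is a nonzero multiple of $H$ plus a constant. Here and below $X_n$ stands for $X_{n,n+1}$, and numbers are identified with scalar matrices. Such a density satisfies the Reshetikhin condition \cite{KS}
\begin{equation}
[H_1+H_2,[H_1,H_2]]=K_2-K_1,\label{resh}
\end{equation}
which says that $\sum_n[H_n,H_{n+1}]$ is conserved.

Bibikov \cite{B1,B2} substituted into (\ref{resh}) a seven-parameter $SU(2)\times U(1)$-invariant spin-orbital density. Besides the $SU(4)$ point $S_0$ he listed eight solutions $S_1,\dots,S_8$ with their $R$-matrices, and for six of them he expressed $R$ through $H$. Later the $su(2)\times su(2)$-invariant solutions of (\ref{resh}) with four states per site were classified in \cite{LPRR}. Recently (\ref{resh}) was proved to be sufficient for the existence of an $R$-matrix whenever $\hat H$ is diagonalizable for all large $\ell$ \cite{SSI}.

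These results do not decide what happens when (\ref{resh}) fails, and the Hubbard chain shows that such a model may still be integrable. One should therefore look for all local integrals of motion \cite{GM}. Expand an operator in products of traceless one-site operators. The {\it length} of a product is the number of sites in the shortest arc that contains it, and the length of the operator is the largest length of its terms. A {\it higher integral} is an operator of length $k$, $3\leq k\leq\ell/2$, that commutes with $\hat H$. No symmetry or translation invariance is required of it.

The existence of higher integrals has been decided for symmetric spin one half chains \cite{SCS} and for several families of spin one chains \cite{HSC,SW}. For isotropic chains with one irreducible spin per site it is equivalent to (\ref{resh}) \cite{SY}. A general test was given by Hokkyo \cite{H}.

Below we solve this problem for spin-orbital chains with $NM$ states per site, for arbitrary $N$ and $M$. Section 2 constructs a family of integrable densities, and Section 3 states the classification. Its completeness is proved in Sections 4--7.

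\section{The Hecke algebra related to spin-orbital densities}

Let the space of one site be ${\mathbb C}^N\otimes{\mathbb C}^M$. Greek letters label the $M$ orbitals, and $P$ is the permutation of two neighbouring spins. The general Hermitian density invariant under $\Gamma=SU(N)\times U(1)^M$ is
\begin{equation}
H=\sum_{\al,\be}d^{\al\be}\otimes|\al\be\rangle\langle\al\be|
+\sum_{\al\neq\be}t^{\al\be}\otimes|\be\al\rangle\langle\al\be|,\label{H}
\end{equation}
where
\[
d^{\al\be}=c^{\al\be}+m^{\al\be}P,\qquad
t^{\al\be}=a^{\al\be}+b^{\al\be}P=(t^{\be\al})^\dagger ,
\]
with real $c^{\al\be}$ and $m^{\al\be}$. We put $t^{\al\al}=0$ and assume throughout that
\begin{equation}
t^{\al\be}\neq0\quad\mbox{for all }\al\neq\be.\label{hop}
\end{equation}

The density is {\it decoupled} if all $b^{\al\be}$ vanish and all $m^{\al\be}$ are equal. Then the spins are free or form a separate Heisenberg chain, so higher integrals always exist. A change $c^{\al\be}\to c^{\al\be}+f_\al+f'_\be$ adds to $\hat H$ only a combination of the conserved orbital numbers. We call such terms {\it trivial} and allow them to be complex.

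Fix a real $\Delta$, with $\Delta\geq1$ if $M\geq3$, and put $\sigma=\sqrt{\Delta^2-1}$. Divide the orbitals into linearly ordered {\it blocks}. A block is a single orbital or, only for $N=2$, a pair of orbitals. On a one-orbital block let
\begin{equation}
d^{\al\al}=\pm\Delta,\qquad\mbox{or}\qquad d^{\al\al}=\pm P\quad(\mbox{allowed only if }\Delta=1).\label{one}
\end{equation}
On a pair block $\{\al,\be\}$ let
\begin{equation}
H=\pm(\Delta-E),\quad E=(1-P)\otimes|\zeta\rangle\langle\zeta|,\quad
|\zeta\rangle=\mu^{1/2}|\al\be\rangle+b\mu^{-1/2}|\be\al\rangle,\label{pair}
\end{equation}
where $\mu>0$, $\mu+\mu^{-1}=\Delta$ and $|b|=1$. The choices for different blocks are independent.

Next choose some disjoint sets of one-orbital blocks with scalar $d^{\al\al}$. Call them {\it clusters}, and assign a real number $\theta_\al$ to each of their orbitals. If the block of $\al$ precedes the block of $\be$, put $d^{\al\be}=-d^{\be\al}=\sigma$ and
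\begin{equation}
t^{\al\be}=e^{i\phi_{\al\be}}\times
\begin{cases}
\dfrac{1+i(\theta_\al-\theta_\be)P}{\sqrt{1+(\theta_\al-\theta_\be)^2}}&\mbox{if $\al,\be$ lie in one cluster},\\[3mm]
P&\mbox{otherwise},
\end{cases}\label{glue}
\end{equation}
with arbitrary real $\phi_{\al\be}$. We call the result a {\it Hecke density}. For $M=2$ and $|\Delta|<1$ the number $\sigma$ is imaginary, but it enters only through a trivial term.

The construction is a gluing of Hecke operators in the spirit of Majid and Markl \cite{MM}. Its ingredients are the Perk-Schultz matrix \cite{PS}, the rank one Temperley-Lieb generators \cite{Ku}, and Yang's $R$-matrix \cite{Y}, which serves in (\ref{glue}) as a hopping amplitude. With scalar blocks and no clusters one obtains Maassarani's multiplicity models \cite{Ma}.

We claim that a Hecke density satisfies the relations
\begin{equation}
H^2=\Delta^2,\qquad U_1U_2U_1=U_2U_1U_2,\qquad U=H+\sigma.\label{hecke}
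\end{equation}
Inside a one-orbital block they are evident. Inside a pair block they follow from $E^2=2\Delta E$, $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$. These hold because the two factors of $E$ are Temperley-Lieb generators with loop weights $2$ and $\Delta$. Between different blocks $H^2=\sigma^2+1=\Delta^2$.

For the braid relation write $U=T+D$, where $T$ is the hopping between different blocks. On a product $A\otimes B$ of different blocks $D$ is a number $D^{AB}$, equal to $2\sigma$ for $A<B$ and to $0$ for $A>B$. For any density (\ref{H}) and distinct $\al,\be,\ga$,
\begin{multline}
t_1^{\be\ga}t_2^{\al\ga}t_1^{\al\be}-t_2^{\al\be}t_1^{\al\ga}t_2^{\be\ga}\\
=\big[a^{\al\ga}(a^{\al\be}b^{\be\ga}+b^{\al\be}a^{\be\ga})-b^{\al\ga}a^{\al\be}a^{\be\ga}\big](P_1-P_2).\label{yang}
\end{multline}
The bracket vanishes for (\ref{glue}), so $T_1T_2T_1=T_2T_1T_2$. We also have
\begin{equation}
T_1T_2D_1=D_2T_1T_2,\qquad T_2T_1D_2=D_1T_2T_1,\label{pass}
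\end{equation}
because a block on which $D$ is not scalar hops by a permutation times a phase. Hence $U_1U_2U_1-U_2U_1U_2$ equals
\begin{multline*}
(T_1D_2D_1+D_1D_2T_1-D_2T_1D_2)-(T_2D_1D_2+D_2D_1T_2-D_1T_2D_1)\\
+(T_1D_2T_1-T_2D_1T_2+D_1D_2D_1-D_2D_1D_2).
\end{multline*}

On three distinct blocks $A\otimes B\otimes C$ the first bracket is
$(D^{BC}D^{AB}+D^{BA}D^{AC}-D^{AC}D^{BC})T_1$, which is zero by transitivity of the order. If $A\neq B$ and $C$ is $A$ or $B$, one of its terms contains $D^{AB}D^{BA}=0$ and the other two cancel. The second bracket is the mirror image of the first.

The third bracket equals $D^{AB}D^{BC}(D^{AB}-D^{BC})=0$ on distinct blocks. It equals $D^{AC}(U_1^2-2\sigma U_1-1)=0$ on $A\otimes A\otimes C$, and vanishes in the same way on $A\otimes C\otimes C$. On $A\otimes B\otimes A$ it vanishes by (\ref{pass}). This proves (\ref{hecke}).

Since $U^{-1}=H-\sigma$, the standard Hecke solution $e^\la U-e^{-\la}U^{-1}$ of (\ref{ybe}) \cite{J} and its rational analogue take the form
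\begin{equation}
R(\la)=\sigma\cosh\la+H\sinh\la\quad(\sigma\neq0),\qquad R(\la)=1+\la H\quad(\sigma=0).\label{RH}
\end{equation}

\section{The complete list of densities and related $R$-matrices}

For two orbitals $\pm$ we write
\[
x=d^{++},\quad y=d^{--},\quad u=d^{+-},\quad v=d^{-+},\quad t=t^{+-}=a+bP.
\]
For $N=M=2$ there are two further integrable densities, with $|b|=1$:
\begin{align}
H^{(7)}:&\quad x=y=\tfrac12(3P-1),\quad u=v=-\tfrac12P,\quad t=b(P+\tfrac12),\label{H7}\\
H^{(8)}:&\quad x=y=\tfrac72,\quad u=v=2P,\quad t=b(P-1).\label{H8}
\end{align}
For $b=\pm1$ these are the cases $S_7$ and $S_8$ of \cite{B1}, the second one shifted by a constant. The first is the $Sp(4)$ chain \cite{Mar}.

Their $R$-matrices are given entrywise in \cite{B1}, where the dependence on $H$ was left open. These matrices split into submatrices of size at most four whose eigenvectors do not depend on $\la$. Their derivatives at zero are $2H^{(7)}+2$ and $2H^{(8)}+1$. On the eigenspaces $H^{(7)}=1,-2,0$ the first matrix equals $1+4\la+3\la^2$, $1-2\la-3\la^2$ and $1+2\la-3\la^2$. Therefore
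\begin{equation}
R^{(7)}(\la)=1+2\la(H+1)+\la^2(2H^2+4H-3).\label{R7}
\end{equation}
In the same way, with $(\epsilon_1,\dots,\epsilon_4)=(\frac72,2,0,-4)$,
\begin{equation}
R^{(8)}(\la)=\sum_{j=1}^4r_j(\la)\prod_{i\neq j}\frac{H-\epsilon_i}{\epsilon_j-\epsilon_i},\label{R8}
\end{equation}
where $r_1=e^\la r_2=4e^{2\la}-1$ and $r_{3,4}=3e^{-\la}\pm2(1-e^{-2\la})$. An arbitrary phase of $b$ is produced by conjugation with a diagonal orbital matrix on one of the two sites. For a $\Gamma$-invariant $R$ this twist preserves (\ref{ybe}), so (\ref{R7}) and (\ref{R8}) hold for every phase.

Our main result is that nothing else occurs.

\medskip
\noindent{\bf Theorem.} {\it Let $N,M\geq2$. For a Hermitian density (\ref{H}) that satisfies (\ref{hop}) and is not decoupled, the following are equivalent.

(a) For some $\ell$ the chain has a higher integral.

(b) After addition of trivial terms, $H$ is generated by a solution of (\ref{ybe}).

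(c) Up to a nonzero real factor and trivial terms, $H$ is a Hecke density (\ref{one})--(\ref{glue}), or $N=M=2$ and $H$ is $H^{(7)}$ or $H^{(8)}$.

The $R$-matrix is then given by (\ref{RH}), (\ref{R7}) or (\ref{R8}).}
\medskip

We have just seen that (c) implies (b). If (b) holds for the modified density $H'$, then $\sum_n[H'_n,H'_{n+1}]$ is conserved by (\ref{resh}). It is $\Gamma$-invariant and so commutes with $\hat H$ too. Its length is exactly three by the property (\ref{inj}) proved below. Thus (b) implies (a), and it remains to derive (c) from (a).

The family of \cite{B1} is the case $N=M=2$ with $u=v$ and real $t$. Its coupled Hecke densities are of three kinds:
\begin{itemize}
\item $t=\pm P$ with scalar $x,y$, which gives $S_5$ and $S_6$;
\item $t=\pm P$ with $x,y\in\{\pm1,\pm P\}$ not both scalar, which gives $S_0,S_2,S_3,S_4$;
\item the pair block with $\mu=1$, which gives $S_1$.
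\end{itemize}
So for coupled chains with $t\neq0$ the list $S_0,\dots,S_8$ is complete up to a factor, the sign of $t$ and an orbital field. All other such chains have no higher integrals at all.

For example, the density $(s_ns_{n+1}+A)(\tau_n\tau_{n+1}+B)$, with spin and pseudospin one half, has higher integrals only at the $SU(4)$ point $A=B=\frac14$ and at the Temperley-Lieb point $A=B=-\frac14$ \cite{MN}. It has none at the point $A=B=\frac34$, where the ground state is known exactly \cite{KM}.

\section{Reduction to a three-site condition}

Subtracting trivial terms, we turn $H$ into a matrix $h$ with vanishing partial traces. Let $\cB_k$ be the space of operators that consist of terms of length exactly $k$ and whose commutator with $\hat H$ has length at most $k$. The leading part of an integral of length $k$ lies in $\cB_k$.

We use Theorems 1 and 2 of \cite{H}. Suppose that, for one-site operators $Z$,
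\begin{equation}
[Z\otimes1,h]=0\ \mbox{ or }\ [1\otimes Z,h]=0\quad\Longrightarrow\quad Z\mbox{ is scalar}.\label{inj}
\end{equation}
Then for $3\leq k\leq\ell/2$ the following hold.

(H1) The map $\sum_nX_n\mapsto\sum_n[X_n,h_{n+k-2}]$, where $X_n$ starts at the site $n$, is an isomorphism $\cB_{k-1}\to\cB_k$.

(H2) If $\cB_2$ is spanned by $\sum_nh_n$ and there is an integral of length $k$, then there is an operator $Q$ of length three such that $[\hat H,Q]$ has length at most two.

We must verify the hypotheses. The hypothesis on $\cB_2$ fails in one case, which needs a separate argument.

\medskip
{\it The property (\ref{inj}).} Write $h=\sum_iL_i\otimes R_i$, where the $L_i$ and the $R_i$ are bases of spaces $\cL$ and $\cR$. Regard one-site operators as $M\times M$ matrices with entries in $gl_N$, and let $e_{\al\be}$ be the matrix units.

Recall that $P-1/N$ is a nondegenerate element of $sl_N\otimes sl_N$. Hence each of $\cL,\cR$ is the direct sum of a diagonal part and of spaces $\cS^{\al\be}e_{\al\be}$, $\al\neq\be$. Here $\cS^{\al\be}=\cS^{\be\al}$ is ${\mathbb C}$ if $b^{\al\be}=0$, and is $sl_N$ or $gl_N$ otherwise. The diagonal parts are spanned by some matrices $1\otimes d$ together with $sl_N\otimes\cD_L$ and $sl_N\otimes\cD_R$ respectively. The spaces $\cD_L,\cD_R$ are the column and row spaces of $(m^{\al\be})$, viewed as spaces of diagonal matrices.

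We use two elementary facts. The first follows by taking $A$ of rank one:
\begin{gather}
ZA=AZ'\ \mbox{ for all }A\in sl_N\quad\Longrightarrow\quad Z=Z'\mbox{ is scalar},\label{F}\\
[\Phi,Ae_{\ga\varepsilon}]_{ij}=\Phi_{i\ga}A\,\delta_{j\varepsilon}-\delta_{i\ga}A\,\Phi_{\varepsilon j}.\label{com}
\end{gather}
They show that an operator commuting with all $\cS^{\ga\varepsilon}e_{\ga\varepsilon}$ has the form $Z\otimes1$, and that $Z$ is scalar if some $b^{\ga\varepsilon}\neq0$. If all $b^{\ga\varepsilon}$ vanish, then $(m^{\al\be})$ is not constant. So $\cD_L$ and $\cD_R$ are nonzero, and commutation with the diagonal part forces $Z$ to be scalar. This proves (\ref{inj}).

\medskip
{\it The space $\cB_2$.} It is spanned by operators $\sum_n\omega^nX_n$ with $\omega^\ell=1$ and $[X_1,h_2]=\omega[h_1,X_2]$. Apply to the first site a functional that annihilates $\cL$, or to the third site one that annihilates $\cR$. By (\ref{inj}) we get $X\in\cL\otimes\cR$. So $X=(1\otimes\varphi)h$ and $\omega X=(\psi\otimes1)h$ with linear maps $\varphi:\cR\to\cR$ and $\psi:\cL\to\cL$, and the equation becomes
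\begin{equation}
[\varphi R,L]=[R,\psi L],\qquad R\in\cR,\quad L\in\cL.\label{cen}
\end{equation}
It is symmetric in $\varphi$ and $\psi$, so each statement below holds for both. Put $\Phi=\varphi(Ae_{\al\be})$. By (\ref{cen}), $[\Phi,L]$ has no entries outside the row $\al$ and the column $\be$.

1. The only off-diagonal entry of $\Phi$ is $\Phi_{\al\be}$. For $M\geq3$, formula (\ref{com}) with $\varepsilon\neq\be,\ga$ gives $\Phi_{i\ga}=0$ for $i\neq\al,\ga$. With $\ga\neq\al,\varepsilon$ it gives $\Phi_{\varepsilon j}=0$ for $j\neq\be,\varepsilon$.

For $M=2$ take $L=A'e_{\al\be}$. The entry $(\al,\al)$ of (\ref{cen}) reads $A'\Phi_{\be\al}=-A(\psi L)_{\be\al}$. Let $b\neq0$. For rank one nilpotents $A,A'$ with different images both sides vanish. The kernels of these $A'$ have zero intersection, so $\Phi_{\be\al}=0$ for such $A$, and hence on $sl_N$. The same holds for $\psi$, and then the identity covers $A=1$ as well. Now let $b=0$. One of $\cD_L,\cD_R$, say $\cD_L$, contains a nonscalar $d$. The entry $(\be,\al)$ of (\ref{cen}) with $L\in sl_N\otimes d$ gives $\Phi_{\be\al}=0$, and the identity above gives the same for $\psi$.

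2. The diagonal of $\Phi$ vanishes. Every pair of distinct orbitals can be ordered as $(\ga,\varepsilon)$ with $\ga\neq\al$ and $\varepsilon\neq\be$. Then $\Phi_{\ga\ga}A'=A'\Phi_{\varepsilon\varepsilon}$ for $A'\in\cS^{\ga\varepsilon}$. So the diagonal is $Z\otimes1$ with traceless $Z$, and $Z=0$ if some $b^{\ga\varepsilon}\neq0$. Otherwise take $L=A'\otimes d$ with $0\neq d\in\cD_L$. The diagonal entries of (\ref{cen}) show that $[Z,A']$ is scalar, hence zero, for all $A'\in sl_N$. Again $Z=0$.

3. Thus $\varphi(Ae_{\al\be})=f(A)e_{\al\be}$ and $\psi(A'e_{\be\al})=f'(A')e_{\be\al}$, where $f(A)A'=Af'(A')$ and $A'f(A)=f'(A')A$. Taking $A'$ invertible and using (\ref{F}), we see that $f$ and $f'$ are multiplication by one number $\chi_{\al\be}$. Comparison of the two expressions for $X$ gives $\omega\chi_{\al\be}=\chi_{\al\be}$.

4. For $M\geq3$, the choices $L=A'e_{\be\ga}$ and $L=A'e_{\ga\al}$ give $\chi_{\al\be}=\chi_{\ga\be}=\chi_{\al\ga}$. So all these numbers coincide. For $M=2$ and any $R$, the operator $\varphi R-\chi_{\al\be}R$ commutes with $\cS^{\be\al}e_{\be\al}$. Its two diagonal entries are therefore equal, and they are scalar if $b\neq0$. The same is then true of $(\chi_{+-}-\chi_{-+})R$, and likewise of $(\chi_{+-}-\chi_{-+})L$. This forces $\chi_{+-}=\chi_{-+}$, except when
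\begin{equation}
M=2,\quad b\neq0,\quad h=F+F^\dagger,\quad F=t\otimes|{-+}\rangle\langle{+-}|.\label{pure}
\end{equation}
In the case (\ref{pure}), $\cB_2$ is spanned by $\sum_nF_n$ and $\sum_nF_n^\dagger$.

5. Outside (\ref{pure}), subtract a multiple of $h$ from $X$ so that all $\chi_{\al\be}$ vanish. The values of $\varphi$ and $\psi$ then commute with all $\cS^{\ga\varepsilon}e_{\ga\varepsilon}$. They lie in $sl_N\otimes1$, and they vanish if some $b^{\ga\varepsilon}\neq0$.

Suppose that all $b^{\ga\varepsilon}$ vanish and $X\neq0$. Then $\cD_L$ and $\cD_R$ both contain the unit matrix. As $(m^{\al\be})$ is not constant, they have dimension at least two. Take $R=A\otimes d$ with $\varphi R=Z\otimes1\neq0$, and $L=A'\otimes d'$ with $d'\in\cD_L$ not proportional to $d$. Equation (\ref{cen}) has the form $[Z,A']\otimes d'=[A,Z']\otimes d$. So $Z$ commutes with $sl_N$, a contradiction.

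Hence (H2) applies outside (\ref{pure}). By (H1) the leading part of $Q$ is a multiple of $\sum_n[h_n,h_{n+1}]$. We normalize $Q$, average it over translations and over $\Gamma$, and take its anti-Hermitian part. This gives $Q=\sum_n([H_n,H_{n+1}]+G_n)$ with an invariant anti-Hermitian $G$, and
\begin{equation}
W\equiv[H_1+H_2,[H_1,H_2]]+[H_1,G_2]-[G_1,H_2]=K_1+K'_2\label{W}
\end{equation}
with some invariant $K,K'$. The same $Q$ serves if real trivial terms are added to $H$, so (\ref{W}) remains true with another $G$. We may also add to $G$ an imaginary multiple of $H$.

\medskip
{\it The case (\ref{pure}).} Put $\rho={\rm Re}(a\bar b)$, so that $t^\dagger t=|a|^2+|b|^2+2\rho P$. We show that a higher integral forces $\rho=0$. Then $t$ is a multiple of a unitary matrix, and (c) holds with $\Delta=0$.

Note that $F_n$ commutes with $F^\dagger_{n\pm1}$. By (H1) the leading density of an integral of length $k$ is
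\[
Q^{(k)}=c\,[F_1,[F_2,\dots,F_{k-1}]\dots]+c'\,[F^\dagger_1,[F^\dagger_2,\dots,F^\dagger_{k-1}]\dots].
\]
Passing to the adjoint if necessary, assume $c\neq0$. After averaging, the integral is invariant under translations and $\Gamma$, so it commutes with $\sum_nh_n$. Let $\pi$ be the projection onto operators that are traceless at their first and last sites. The terms of length $k$ in the commutator give
\begin{equation}
\pi\sum_{j=1}^{k-1}[h_j,Q^{(k)}]+[h_1,1\otimes Q^{(k-1)}]-[Q^{(k-1)}\otimes1,h_{k-1}]=0.\label{next}
\end{equation}

Grade invariant operators by their fluxes, that is, by the net number of orbitals $-$ moved to the left across each bond. Let $y_j$ be the component of $Q^{(k-1)}$ with flux $0$ on the bond $j$ and flux $1$ on all other bonds, and let $y_0=y_{k-1}=0$. For $Y$ on $n$ sites put $lY=[F_1,1\otimes Y]$ and $rY=[Y\otimes1,F_n]$. These two maps commute for $n\geq2$. Finally put
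\[
\Theta=\pi[F^\dagger,F]=2\rho\,(P-1/N)\otimes\big(|{+-}\rangle\langle{+-}|-|{-+}\rangle\langle{-+}|\big).
\]
The component of (\ref{next}) with flux $0$ on the bond $j$ and flux $1$ elsewhere is
\[
c\,l^{j-1}r^{k-1-j}\Theta+ly_{j-1}-ry_j=0,\qquad j=1,\dots,k-1.
\]
The commutant of $sl_Ne_{\al\be}$ is ${\mathbb C}+gl_Ne_{\al\be}$. So $l$ and $r$ are injective on operators in the image of $\pi$ whose fluxes are $0$ or $1$. By induction $y_j=jc\,l^{j-1}r^{k-2-j}\Theta$ for $1\leq j\leq k-2$. The last equation becomes $(k-1)c\,l^{k-2}\Theta=0$. Hence $\Theta=0$ and $\rho=0$.

It remains to solve (\ref{W}).

\section{Matrix elements of the three-site condition}

Let $g^{\al\be}$ and $J^{\al\be}$ be the diagonal and hopping components of $G$, defined as in (\ref{H}). Put
\[
w^{\al\be}=d^{\al\be}+d^{\be\al},\quad
n^{\al\be}=(d^{\al\be})^2+t^{\be\al}t^{\al\be},\quad
Y^{\al\be}=J^{\al\be}-w^{\al\be}t^{\al\be}.
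\]
The double commutator in (\ref{W}) equals $\{H_1^2,H_2\}-2H_1H_2H_1-\{H_2^2,H_1\}+2H_2H_1H_2$. We apply $W$ to the orbital state $|\al\be\ga\rangle$ and collect the terms according to the final state.

For distinct $\al,\be,\ga$ the coefficient of $|\ga\be\al\rangle$ is $-2$ times (\ref{yang}). It must vanish, so
\begin{equation}
a^{\al\ga}(a^{\al\be}b^{\be\ga}+b^{\al\be}a^{\be\ga})=b^{\al\ga}a^{\al\be}a^{\be\ga}.\label{W3}
\end{equation}

For $\ga\neq\al,\be$ the coefficient of $|\ga\al\be\rangle$ must vanish too. Its part that does not contain $Y$ is $2(d_2^{\al\be}t_1^{\al\ga}t_2^{\be\ga}-t_1^{\al\ga}t_2^{\be\ga}d_1^{\al\be})$. Expanding it, we get
\begin{multline}
2m^{\al\be}\big[a^{\al\ga}a^{\be\ga}(P_2-P_1)+(b^{\al\ga}a^{\be\ga}-a^{\al\ga}b^{\be\ga})(P_2P_1-1)\big]\\
+t_1^{\al\ga}Y_2^{\be\ga}-Y_1^{\al\ga}t_2^{\be\ga}=0.\label{W2}
\end{multline}

For $\al\neq\be$ the coefficient of $|\be\al\ga\rangle$ is
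\begin{multline}
V^{\al\be\ga}=(wt-J)_1d_2^{\be\ga}+d_2^{\al\ga}(wt+J)_1-2d_1^{\be\al}d_2^{\al\ga}t_1-2t_1d_2^{\be\ga}d_1^{\al\be}\\
+2d_2^{\al\ga}t_1d_2^{\be\ga}-(n^{\al\ga}+g^{\al\ga})_2t_1-t_1(n^{\be\ga}-g^{\be\ga})_2,\label{W1}
\end{multline}
where $t,w,J$ carry the indices $\al\be$. It is a matrix element of $K_1$. So it is a combination of $1$ and $P_1$ that does not depend on $\ga$.

Finally, with $d_1=d_1^{\al\be}$ and $d_2=d_2^{\be\ga}$, the diagonal element is
\begin{multline}
W^{\al\be\ga}=[d_1+d_2,[d_1,d_2]]+\{(t^{\be\al}t^{\al\be})_1,d_2\}-2t_1^{\be\al}d_2^{\al\ga}t_1^{\al\be}\\
-\{(t^{\ga\be}t^{\be\ga})_2,d_1\}+2t_2^{\ga\be}d_1^{\al\ga}t_2^{\be\ga}+[d_1,g_2^{\be\ga}]-[g_1^{\al\be},d_2].\label{W0}
\end{multline}
It must be a combination of $1,P_1,P_2$ in which the coefficient of $P_2$ does not depend on $\al$.

We need two consequences of (\ref{W1}). Suppose that for the pair $\al,\be$ we have $J=0$, $wt=0$ and $d^{\al\be}t=st$ with a number $s$. Put
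\begin{equation}
\Lambda^{\al\be}_\ga=(d^{\al\ga}-d^{\be\ga}-s)^2+t^{\ga\al}t^{\al\ga}+t^{\ga\be}t^{\be\ga}.\label{Lam}
\end{equation}

(A) Let $t$ be a multiple of a unitary matrix. Consider those $\ga$ for which $d^{\be\ga}$ and $n^{\be\ga}$ are scalar, or $d^{\al\ga}$ and $n^{\al\ga}$ are scalar. {\it For these $\ga$, $\Lambda^{\al\be}_\ga$ is a scalar independent of $\ga$.} Indeed, by (\ref{W1}) the Hermitian part of $Vt_1^{-1}=t_1^{-1}V$ is $s^2-(\Lambda_\ga^{\al\be})_2$, while it must be a combination of $1$ and $P_1$ independent of $\ga$.

(B) {\it For any $t$, the normalized trace $\langle\Lambda^{\al\be}_\ga\rangle$ is the same for all $\ga$ with scalar $d^{\al\ga}$.} Indeed, $\langle X_1X'_2\rangle=\langle X\rangle\langle X'\rangle$ for combinations $X,X'$ of $1$ and $P$. So (\ref{W1}) gives ${\rm Re}\langle Vt_1^\dagger\rangle=(s^2-\langle\Lambda_\ga^{\al\be}\rangle)\langle tt^\dagger\rangle$.

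\section{Chains with two orbitals}

In this section decoupled densities are allowed. Condition (\ref{W}) survives restriction to two spin states, so we first take $N=2$. Then $1,P_1,P_2,P_1P_2,P_2P_1$ are linearly independent, and
\begin{equation}
P_1P_2P_1=1-P_1-P_2+P_1P_2+P_2P_1.\label{Z}
\end{equation}
Using trivial terms we may write
\[
x=x_0+\xi P,\quad y=y_0+\eta P,\quad u=\mu P,\quad v=\nu P.
\]
Put $m=\mu+\nu$, $p=\mu\nu$ and $\rho={\rm Re}(a\bar b)$.

Let $J^{+-}=j+j'P$. Equation (\ref{W2}) for $\al=\be=+$, and the conjugate of this equation for $\al=\be=-$, give
\[
2\xi a^2+(aj'-bj)=m(a^2-b^2)=2\eta a^2-(aj'-bj).
\]
Therefore
\begin{equation}
(\xi+\eta)a^2=m(a^2-b^2),\label{E1}
\end{equation}
and $J^{+-}=\kappa t+(\eta-\xi)aP$ with a number $\kappa$. The trivial term $(x_0,y_0)\to(x_0+f,y_0-f)$ changes $\kappa$ by $2f$, and $G\to G+if'H$ changes it by $if'$. So we take $\kappa=0$.

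These conventions are preserved by the exchange of the two orbitals, and by the reflection of the chain combined with $G\to-G$. Hence every equation below remains valid under $\mu\leftrightarrow\nu$ and under $(\xi,x_0)\leftrightarrow(\eta,y_0)$.

From (\ref{W0}) we find $\frac12W^{+++}=\xi^3(P_2-P_1)$ and
\begin{align*}
\tfrac12W^{-++}&=\big(\xi\nu^2+\xi|b|^2+(\xi-\nu)|a|^2\big)P_2+\rho(\xi-\nu)\{P_1,P_2\}\\
&\qquad+\nu(\xi^2-\xi\nu-|b|^2)P_1P_2P_1+\dots,\\
\tfrac12W^{+-+}&=(\nu-\mu)\big(\rho\{P_1,P_2\}+pP_1P_2P_1\big)+\dots
\end{align*}
The dots stand for multiples of $1$, $P_1$ and $[P_1,P_2]$, and in the last line also of $P_2$. With (\ref{Z}) this gives
\begin{gather}
(\xi-\nu)(\xi\nu+\rho)=\nu|b|^2,\label{E2}\\
(\xi-\nu)\big(\xi^2+\xi\nu-|a|^2-\rho\big)=\xi|b|^2,\label{E3}\\
(\mu-\nu)(p+\rho)=0.\label{E4}
\end{gather}
From (\ref{W1}), modulo $1$ and $P_1$,
\begin{multline}
V^{+-+}=\big((z+z')a+m(\nu+\xi)b\big)P_2+\big(zb+\nu a(m-\xi-\eta)\big)P_1P_2\\
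+\big(z'b+\xi a(m+\eta-\xi)-2pa\big)P_2P_1-2pb\,P_1P_2P_1.\label{V}
\end{multline}
Here ${\rm Re}\,z=2\nu x_0-2\rho$ and ${\rm Re}\,z'=-2\xi x_0$, while the imaginary parts come from $G$. With (\ref{Z}) we obtain
\begin{equation}
\begin{gathered}
zb+\nu a(m-\xi-\eta)=2pb,\qquad z'b+\xi a(m+\eta-\xi)=2p(a+b),\\
(z+z')a+\big(m(\nu+\xi)+2p\big)b=0.
\end{gathered}\label{E5}
\end{equation}

{\it The case $b=0$.} Equations (\ref{E1}) and (\ref{E5}) give $\xi+\eta=m$ and $\xi\eta=p$, so $\{\xi,\eta\}=\{\mu,\nu\}$. If $\mu\neq\nu$, then $p=0$ by (\ref{E4}). By symmetry we may then take $\xi=0\neq\nu$, which contradicts (\ref{E3}). So $\xi=\eta=\mu=\nu$ and the density is decoupled.

In the remaining cases we put $b=1$. This is allowed because $H$ may be rescaled and the equations do not depend on the common phase of $a$ and $b$. Now $\rho={\rm Re}\,a$.

{\it The case $\mu=\nu=0$.} By (\ref{E5}) $z=0$. So $\rho=0$, and $t$ is a multiple of a unitary matrix. If $a\neq0$, then (\ref{E5}) gives $z'=0$ and $\xi(\eta-\xi)=0$, while (\ref{E1}) gives $\eta=-\xi$. So $x$ and $y$ are scalar, and a trivial term makes them equal. If $a=0$, then $J=0$ and (A) shows that $x^2=y^2$ is scalar. Moreover $\xi,\eta\in\{0,\pm1\}$ by (\ref{E3}). In both situations we have a Hecke density with two one-orbital blocks.

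From now on we may assume $\nu\neq0$. Then $\xi\neq\nu$ by (\ref{E2}). Subtracting $\xi$ times (\ref{E2}) from $\nu$ times (\ref{E3}), we get
\begin{equation}
\xi(\nu^2-\rho)=\nu(|a|^2+\rho).\label{E6}
\end{equation}
Here $\nu^2\neq\rho$, since otherwise the right side would be nonzero. The same equation holds for $\eta$, so $\xi=\eta$.

{\it The case $\mu\neq\nu$.} By (\ref{E4}) $\rho=-p$, so $\nu m=\nu^2-\rho\neq0$. Equations (\ref{E6}) and (\ref{E2}) become $\xi m=|a|^2+\rho$ and $(\xi-\mu)(\xi-\nu)=1$, whence $\xi^2=|1+a|^2$. Equation (\ref{E1}) reads $(m-2\xi)a^2=m$, so $a^2$ is real and nonzero. Multiplying it by $\xi$ gives
\[
2|1+a|^2a^2=(|a|^2+\rho)(a^2-1).
\]
This has no nonzero imaginary solution, and for real $a$ it is $a(a+1)^3=0$. So $a=-1$, $\xi=0$ and $\mu\nu=1$. The first equation (\ref{E5}) gives $x_0=y_0=m/2$. Up to trivial terms this is the pair block (\ref{pair}).

{\it The case $\mu=\nu\neq0$.} Elimination of $z,z'$ from (\ref{E5}) gives $\xi=-2\nu(a+1)$. Then (\ref{E1}) becomes $(a+1)^2(2a-1)=0$.

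If $a=\frac12$, then $\xi=-3\nu$. Equation (\ref{E6}) gives $\nu^2=\frac14$, and (\ref{E5}) gives $x_0=y_0=\nu$. This is $\pm H^{(7)}$.

If $a=-1$, then $\xi=0$ and (\ref{E5}) gives $x_0=y_0=2\nu-1/\nu$. The coefficients of $P_2$ in $W^{+-+}$ and $W^{--+}$ are $2\nu^3+4\nu-4x_0$ and $4y_0-2\nu$. They must be equal, so $\nu^4-5\nu^2+4=0$. For $\nu=\pm1$ we get the pair block with $\mu=1$, and for $\nu=\pm2$ we get $\pm H^{(8)}$.

For $N\geq3$ all six permutations of three spins are linearly independent. Then (\ref{V}) requires $pb=0$, which removes the last two cases. The theorem is proved for $M=2$.

\section{Chains with three or more orbitals}

Let $M\geq3$. The restriction of (\ref{W}) to any two orbitals was solved in Section 6. Up to its own factor and trivial terms, each pair is of one of four types:

(i) {\it ordinary}: a Hecke density with two one-orbital blocks, so that $u,v$ are scalar and $t$ is a multiple of a unitary matrix;

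(ii) {\it special}: a pair block or $H^{(8)}$, so that $N=2$, $t=b(P-1)$, $\mu\nu>0$ and $x,y$ are scalar;

(iii) decoupled with $\xi\neq0$;

(iv) $H^{(7)}$.

Write $\al\sim\be$ if $\al=\be$ or $a^{\al\be}\neq0$. By (\ref{W3}) and (\ref{hop}) this is an equivalence relation. In a class with at least three elements, (\ref{W3}) says that the ratios $r^{\al\be}=b^{\al\be}/a^{\al\be}$ satisfy $r^{\al\ga}=r^{\al\be}+r^{\be\ga}$. Exchanging $\al$ and $\be$ gives $r^{\be\al}=-r^{\al\be}$. As $r^{\be\al}$ is the conjugate of $r^{\al\be}$, we get
\begin{equation}
r^{\al\be}=i(\theta_\al-\theta_\be)\label{theta}
\end{equation}
with real $\theta_\al$. The same is true in a class formed by one ordinary pair. Pairs of the types (ii) and (iv) have real nonzero $r^{\al\be}$, so each of them is a whole class.

{\it The types (iii) and (iv) do not occur.} For such a pair $\al,\ga$ we have $m^{\al\al}\neq0$ and $a^{\al\ga}\neq0$. Equation (\ref{W2}) with $\be=\al$ shows that $Y^{\al\ga}$ is not a multiple of $t^{\al\ga}$. For any third orbital $\be$, the same equation then requires $m^{\al\be}\neq0$. So the pair $\al,\be$ is not ordinary, and $\be\sim\al$.

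All orbitals thus form one class, which excludes the types (ii) and (iv). Every pair containing $\al$ is then of type (iii), so all $m^{\be\be}$ are equal and nonzero. It follows that every pair is of type (iii). Then $H$ is decoupled, contrary to the assumption.

{\it Elimination of $J$.} For distinct $\al,\be,\ga$ the first line of (\ref{W2}) now vanishes. Indeed, either $m^{\al\be}=0$, or the pair $\al,\be$ is special and $a^{\al\ga}=a^{\be\ga}=0$. So $Y^{\al\ga}=\kappa_\ga t^{\al\ga}$ with a number $\kappa_\ga$ independent of $\al$.

For both remaining types $w^{\al\ga}t^{\al\ga}=\tilde w^{\al\ga}t^{\al\ga}$ with a real number $\tilde w^{\al\ga}$. Since $G$ is anti-Hermitian,
\[
\kappa_\al+\bar\kappa_\ga+2\tilde w^{\al\ga}=0.
\]
Hence real trivial terms $f_\al+f_\ga$ make all $\tilde w^{\al\ga}$ zero. Repeating the argument for the new density, we get $\kappa_\al+\bar\kappa_\ga=0$ for all $\al\neq\ga$. As $M\geq3$, all $\kappa_\al$ equal one imaginary number, which is removed by adding a multiple of $H$ to $G$. Now $J=0$ and $wt=0$ for every pair, so (A) and (B) are available.

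{\it Ordinary pairs.} For an ordinary pair let $\tau_{\al\be}>0$ be defined by $t^{\be\al}t^{\al\be}=\tau_{\al\be}^2$. Special pairs are disjoint, so (A) applies to an ordinary pair with every $\ga$. The choices $\ga=\al$ and $\ga=\be$ show that $(d^{\al\al})^2=(d^{\be\be})^2$ is scalar. The graph of ordinary pairs is connected, so this scalar has a common value $\Delta^2$, with $\Delta\geq0$. Thus
\begin{equation}
\Lambda^{\al\be}_\ga=\Delta^2+\tau_{\al\be}^2\label{ord}
\end{equation}
for every ordinary pair and every $\ga$.

If all three pairs in $\{\al,\be,\ga\}$ are ordinary, put $\Omega=d^{\al\be}+d^{\be\ga}+d^{\ga\al}$. Then (\ref{ord}) reads $\Omega^2+\tau_{\al\ga}^2+\tau_{\be\ga}^2=\Delta^2+\tau_{\al\be}^2$. Permuting the indices, we find
\begin{equation}
\tau_{\al\be}=\tau_{\be\ga}=\tau_{\al\ga},\qquad\Omega^2=\Delta^2-\tau_{\al\be}^2.\label{tri}
\end{equation}

{\it Special pairs.} Let $\al,\be$ be special and let $\ga$ be any other orbital. Since $wt=0$ and $Pt=-t$, we have $d^{\al\be}=s+\mu+\mu P$ and $d^{\be\al}=-s+\nu+\nu P$. Put $\delta=d^{\al\ga}-d^{\be\ga}$. Equation (\ref{ord}) for $\Lambda^{\al\ga}_\be$ and $\Lambda^{\be\ga}_\al$ gives
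\begin{align*}
(s-\delta+\mu+\mu P)^2+2|b|^2(1-P)+\tau_{\be\ga}^2&=\Delta^2+\tau_{\al\ga}^2,\\
(\delta-s+\nu+\nu P)^2+2|b|^2(1-P)+\tau_{\al\ga}^2&=\Delta^2+\tau_{\be\ga}^2.
\end{align*}
The coefficients of $P$ give $s-\delta+\mu=|b|^2/\mu$ and $\delta-s+\nu=|b|^2/\nu$. Adding these, we get $\mu\nu=|b|^2$, which excludes $H^{(8)}$. It follows that
\begin{equation}
s-\delta=\nu-\mu,\qquad\tau_{\al\ga}=\tau_{\be\ga},\qquad\Delta^2=(\mu+\nu)^2.\label{sp}
\end{equation}

For a pair block the combination $d^{\al\al}+d^{\be\be}-c^{\al\be}-c^{\be\al}$, which trivial terms do not change, equals $\mu+\nu$. Here $c^{\al\be}+c^{\be\al}=\mu+\nu$, so (\ref{sp}) forces $d^{\al\al}=d^{\be\be}=\mu+\nu$. Using $\langle P\rangle=\frac12$, we obtain
\[
\langle\Lambda^{\al\be}_\al\rangle=\langle(\mu-\nu P)^2\rangle+|b|^2=\mu^2+\nu^2,\qquad
\langle\Lambda^{\al\be}_\ga\rangle=(\mu-\nu)^2+2\tau_{\al\ga}^2.
\]
By (B) these are equal, so $\tau_{\al\ga}=|b|$.

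{\it The order of the blocks.} By (\ref{tri}) and (\ref{sp}) all $\tau_{\al\be}$ are equal, and we rescale $H$ to make them $1$. There is a special pair or an ordinary triple, so $\Delta\geq1$. Take as blocks the special pairs and the remaining single orbitals.

We may still add trivial terms $f_\al-f_\be$, which do not change $\Omega$ or $s-\delta$. By (\ref{sp}), $\delta$ does not depend on $\ga$, so we can arrange $\delta=0$ for every special pair. Then $s=\nu-\mu$, and the pair has exactly the form (\ref{pair}).

A single orbital has $(d^{\al\al})^2=\Delta^2$. If $d^{\al\al}$ is not scalar, Section 6 shows that it is $\pm P$ and that all $a^{\al\be}$ vanish. This gives (\ref{one}). Formula (\ref{glue}) follows from (\ref{theta}), the clusters being the classes with more than one element that are not special pairs.

Between different blocks, $d^{\al\be}$ is now a number $d^{AB}=-d^{BA}$ that depends only on the blocks. Fix a block $A_0$ and choose $f$, constant on blocks, so that $d^{A_0B}=\sigma$ for all $B\neq A_0$. By (\ref{tri}) $\Omega=\pm\sigma$ for any three distinct blocks. Hence all $d^{AB}=\pm\sigma$. If $\sigma>0$, the relation $d^{AB}=\sigma$ has no cycles of length three, since such a cycle would have $\Omega=3\sigma$. It is therefore a linear order. If $\sigma=0$, any order will do. So $H$ is a Hecke density, and the theorem is proved.

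\section{Conclusions}

For Hermitian $SU(N)\times U(1)^M$-invariant chains in which spins and orbitals are coupled and any two orbitals can exchange, a single higher integral implies the existence of an $R$-matrix that is polynomial in the density. All such densities have been listed. They form one family related to the Hecke algebra, together with two exceptions at $N=M=2$. Neither exception extends within this class to a larger spin group or to more orbitals.

For $M=2$ the assumptions exclude only two evident situations: for $t=0$ the orbital on each site is conserved, and a decoupled chain is a sum of $XXX$ and $XXZ$ chains. For $M\geq3$ the chains in which some $t^{\al\be}$ vanish are not covered here.

\end{document}
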